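\documentclass{amsproc}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}

\title[Harmonic functions without curvature bounds]{Heat operators and harmonic functions without curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cecil and Hall proved that, on a complete manifold with Ricci curvature bounded below, the heat operator fixes every harmonic function lying in $L^p$ of a heat kernel measure, $p>1$, and increases every such subharmonic function. We replace the curvature bound by Grigor'yan's volume condition $\int^\infty r\,dr/\log V(r)=\infty$, and $L^p$ by any Orlicz class with $\int^\infty ds/\Phi(s)<\infty$. Both conditions are optimal, even among stochastically complete surfaces. The proof rests on a criterion for a local martingale to be a martingale, and it applies to all symmetric diffusions of H\"ormander type with compact balls. We also determine which Ricci lower bounds permit $p=1$.
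\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{s.intro}

On a compact manifold, $Lf=0$ implies $e^{tL}f=f$ for any diffusion operator $L$. On a non-compact manifold the implication depends on the size of $f$ at infinity. Since $e^{tL}f$ is an integral against a heat kernel measure, the natural way to restrict the size of $f$ is through its integrability with respect to one such measure. The purpose of this article is to find out how much integrability, and how much geometry, the implication requires.

Let $M$ be a connected non-compact smooth manifold with a smooth positive measure $m$. We consider an operator that can be written near each point as
\[
L=-\tfrac12\sum_j Y_j^*Y_j,
\]
where the $Y_j$ are smooth vector fields satisfying H\"ormander's condition and the adjoints are taken in $L^2(M,m)$. Let $d$ be the Carnot--Carath\'eodory distance. \textit{We assume throughout that closed $d$-balls are compact.} There are two main examples. In the \textit{Riemannian case}, $M$ is a complete Riemannian manifold, $m=e^{-W}\mathrm{vol}$ with $W$ smooth, and $L=\frac12(\Delta-\nabla W\cdot\nabla)$. In the \textit{group case}, $M$ is a Lie group, $m$ is a right Haar measure, and $L=\frac12\sum Y_j^2$ with the $Y_j$ left-invariant.

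Let $\{X_t\}$ be the minimal diffusion generated by $L$, and let $\mu_t^x(dy)=\mu_t(x,y)\,m(dy)$ be the law of $X_t$ when $X_0=x$. The heat operator is
\[
(e^{tL}f)(x)=\int_M f(y)\,\mu_t^x(dy).
\]
A real-valued $f\in C^2(M)$ is \textit{harmonic} if $Lf=0$ and \textit{subharmonic} if $Lf\ge0$. We fix $o\in M$ and $T>0$, and write $V(r)$ for the measure of the open ball $B(o,r)$.

Cecil \& Hall \cite[Theorem 1.2]{CH} treated $L=\frac12\Delta$ on a complete manifold with $\Ric\ge-K$. They proved that if $f\in L^p(M,\mu_T^o)$ with $1<p<\infty$, then for $t\le T$ one has $e^{tL}f=f$ when $f$ is harmonic and $e^{tL}f\ge f$ when $f$ is subharmonic. They obtained the harmonic statement in the group case as well, for $t<T$ \cite[Theorem 1.6]{CH}. Left-invariant Riemannian metrics on unimodular groups had been handled by Driver \& Gordina \cite[Proposition 1.8]{DG}.

Our only geometric hypothesis is
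\begin{equation}\label{V}
\int_1^\infty\frac{r\,dr}{\log(2+V(r))}=\infty .
\end{equation}
This is Grigor'yan's test for stochastic completeness \cite{G87}. It holds, for instance, when $V(r)\le Ce^{Cr^2}$. By a \textit{Young function} we mean a convex $\Phi:[0,\infty)\to[0,\infty)$ that vanishes only at $0$. The condition on $\Phi$ will be
\begin{equation}\label{O}
\int_1^\infty\frac{ds}{\Phi(s)}<\infty .
\end{equation}
It holds for $s^p$ with $p>1$ and for $s\log^{1+\epsilon}(e+s)$ with $\epsilon>0$, and it fails for $s\log(e+s)$. Here is our main result.

\begin{theorem}\label{t.main}
Assume \eqref{V}, and let $\Phi$ be a Young function satisfying \eqref{O}. Let $(t,x)\in[0,T)\times M$, or let $(t,x)=(T,o)$.
\begin{enumerate}
\item If $f$ is harmonic and $\Phi(|f|)\in L^1(M,\mu_T^o)$, then $f\in L^1(M,\mu_t^x)$ and
\[
(e^{tL}f)(x)=f(x).
\]
\item If $f$ is subharmonic and $\Phi(f^+)\in L^1(M,\mu_T^o)$, then $f\in L^1(M,\mu_t^x)$ and
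\[
(e^{tL}f)(x)\ge f(x).
\]
\end{enumerate}
\end{theorem}

Volume grows at most exponentially in both settings of \cite{CH}. Thus Theorem \ref{t.main} and the following corollary contain the two theorems of Cecil \& Hall quoted above.

\begin{corollary}\label{c.Lp}
Assume \eqref{V}, and let $f\in L^p(M,\mu_T^o)$ with $1<p<\infty$.
\begin{enumerate}
\item In the Riemannian case, the conclusions of Theorem \ref{t.main} for harmonic or subharmonic $f$ also hold for $t=T$ and every $x\in M$.
\item If $f$ is harmonic, or non-negative and subharmonic, then $\|f\|_{L^p(M,\mu_t^o)}$ is a non-decreasing function of $t\in[0,T]$, and
\[
\E_o\Big[\sup_{t\le T}|f(X_t)|^p\Big]^{1/p}\le\frac{p}{p-1}\,\|f\|_{L^p(M,\mu_T^o)}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
The usual route to $e^{tL}f\ge f$ passes through a bound on the growth of $f$ over large balls. Such bounds define the uniqueness classes for the heat equation of Grigor'yan \cite{G87} and of He \& Lee \cite{HL}. See also Atsuji \cite{A1,A2}, who studies when $f(X_t)$ is a true submartingale in order to prove Liouville theorems. To extract a growth bound from $f\in L^p(M,\mu_T^o)$ one needs a quantitative lower bound on the heat kernel, and this is one of the places where curvature enters \cite{CH}. Condition \eqref{V} supplies no such lower bound, since thin necks make the kernel small without adding volume. Our proof uses no rate of growth for $f$. Orlicz conditions, taken with respect to the volume measure, appear in the Liouville theorem of Nadirashvili \cite{N}.
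\end{remark}

Theorem \ref{t.main} allows the pointwise bounds of \cite{DG,CH} to be proved under a curvature hypothesis that involves no finite dimension parameter.

\begin{corollary}\label{c.point}
In the Riemannian case, suppose $\Ric+\operatorname{Hess}W\ge-K$ with $K\ge0$. If $f\in L^p(M,\mu_T^o)$, $1<p<\infty$, is harmonic, or non-negative and subharmonic, then
\[
|f(x)|\le\|f\|_{L^p(M,\mu_T^o)}\exp\left(\frac{K\,d(o,x)^2}{2(p-1)(1-e^{-KT})}\right),
\]
where $K/(1-e^{-KT})$ is read as $1/T$ when $K=0$.
\end{corollary}

One might hope that stochastic completeness could take the place of \eqref{V}. It cannot, however much integrability is assumed. In fact, neither \eqref{V} nor \eqref{O} can be relaxed. Let us call $(M,f)$ a \textit{counterexample for $\Phi$} if $M$ is a complete and stochastically complete Riemannian surface, $L=\frac12\Delta$, and $f$ is a positive harmonic function such that
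\[
\Phi(f)\in L^1(M,\mu_t^x)\quad\text{and}\quad(e^{tL}f)(x)<f(x)\qquad\text{for all }t>0,\ x\in M.
\]

\begin{theorem}\label{t.sharp}
\leavevmode
\begin{enumerate}
\item Let $v:[0,\infty)\to[1,\infty)$ be non-decreasing with $\int_1^\infty r\,dr/v(r)<\infty$. Every Young function has a counterexample with $\log V(r)\le v(r)$ for large $r$.
\item Every Young function that violates \eqref{O} has a counterexample with $V(r)=O(r^3)$ as $r\to\infty$.
\item Let $k:[0,\infty)\to(0,\infty)$ be non-decreasing with $\int_1^\infty dr/k(r)<\infty$. Then $\Phi(s)=s$ has a counterexample with $\Ric\ge-k(d(o,\cdot))^2$.
\end{enumerate}
\end{theorem}

Taking $\Phi(s)=e^s-1$ in (1) gives an $f$ that lies in $L^p(M,\mu_t^x)$ for every finite $p$. For background on positive harmonic functions that the heat operator does not fix, see \cite{P}.

By (2), the exponent $p=1$ is out of reach under \eqref{V} alone. Our last result shows that it is allowed in both settings of \cite{CH}, and that (3) identifies the exact curvature threshold. Its first part is a fairly direct application of \cite{HL}.

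\begin{theorem}\label{t.L1}
\leavevmode
\begin{enumerate}
\item Let $L=\frac12\Delta$ on a complete manifold with $\Ric\ge-k(d(o,\cdot))^2$, where $k$ is positive and non-decreasing and $\int_1^\infty dr/k(r)=\infty$. Then both parts of Theorem \ref{t.main} hold with $\Phi(s)=s$.
\item In the group case, part (1) of Theorem \ref{t.main} holds with $\Phi(s)=s$.
\end{enumerate}
\end{theorem}

\section{A general martingale criterion}\label{s.mart}

Write $r(x)=d(o,x)$, $\Gamma(u,w)=\sum_j(Y_ju)(Y_jw)$ and $\Gamma(u)=\Gamma(u,u)$. The process $X$ is associated with the strongly local regular Dirichlet form $\frac12\int\Gamma(u,w)\,dm$; our reference for such forms is \cite{FOT}. We use the following standard facts.
\begin{itemize}
\item The function $r$ is continuous, belongs locally to the form domain, and satisfies $\Gamma(r)\le1$ a.e. \cite{GN,S}.
\item Under \eqref{V}, the process does not explode \cite{G87}, \cite[Theorem 4]{S}.
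\item The heat kernel is smooth, symmetric and positive. For $x,y\in M$ and $0<t<t'$, there is a constant $C=C(x,y,t,t')$ such that
\begin{equation}\label{e.harnack}
\mu_t(x,z)\le C\mu_{t'}(y,z)\qquad\text{for all }z\in M.
\end{equation}
This is the local parabolic Harnack inequality (\cite{B}, \cite[Chapter III]{VSC}) applied to the positive solutions $(s,w)\mapsto\mu_s(w,z)$. It needs no global hypothesis, and we need no estimate of $C$.
\end{itemize}

In this section we assume \eqref{V}. We start $X$ from a probability measure $\nu=g\,m$, where $g$ is bounded and compactly supported, and abbreviate $P_\nu$ and $\E_\nu$ to $P$ and $\E$. Let $\{\mathcal F_t\}$ be the usual filtration of $X$, and put
\[
\rho_t=\max_{s\le t}r(X_s).
\]

\begin{theorem}\label{t.mart}
Let $\{Z_t\}_{0\le t\le T}$ be a positive continuous local martingale with $Z_0=1$. Suppose that
\begin{enumerate}[(A)]
\item there is a non-decreasing $G:[0,\infty)\to[0,\infty)$ such that, almost surely, $Z_t\le G(\rho_t)$ for all $t\le T$;
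\item $I:=\int_0^T\E[\Phi(Z_t)]\,dt<\infty$ for a Young function $\Phi$ satisfying \eqref{O}.
\end{enumerate}
Then $Z$ is a martingale.
\end{theorem}

\begin{remark}
No growth condition is imposed on $G$. Condition (B) involves only deterministic times, so it does not by itself give uniform integrability along a localizing sequence.
\end{remark}

If $Z$ loses mass, then the lost mass is carried by paths on which $Z$ becomes very large. Condition (B) forces $Z$ to rise so quickly along these paths that $X$ has little time to move, unless $X$ is already far from $o$. By (A), $X$ does have to move. Hence it must go far from $o$ at a speed that \eqref{V} forbids.

We give the proof after three lemmas. The first is an $L^2$ form of Takeda's inequality \cite{T}. Crossing-time estimates of this kind were used by Hsu \& Qin \cite{HQ} to obtain escape rates under \eqref{V}. Let $\tau_b$ denote the exit time from $B(o,b)$.

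\begin{lemma}\label{l.takeda}
If $0<a<b$ and $0<\delta\le a^2/4$, then
\[
\Big(\int_{\{r\le b-a\}}P_x(\tau_b\le\delta)^2\,m(dx)\Big)^{1/2}\le2V(b)^{1/2}e^{-a^2/(8\delta)}.
\]
\end{lemma}

\begin{proof}
Set $D=B(o,b)$, $\kappa=a/(4\delta)$ and $h(x)=\E_x[e^{-2\kappa^2\tau_b}]$. On $D$ we have $1-h=2\kappa^2(2\kappa^2-L_D)^{-1}1$, where $L_D$ is the Dirichlet realization of $L$. Therefore
\[
\tfrac12\int_D\Gamma(h,w)\,dm+2\kappa^2\int_Dhw\,dm=0
\]
for every $w$ in the form domain of $L_D$. The function $\varphi=(e^{\kappa(b-r)}-1)^+$ belongs to this domain, and so does $w=h\varphi^2$. Since $\Gamma(h,h\varphi^2)=\Gamma(h\varphi)-h^2\Gamma(\varphi)$ and $\Gamma(\varphi)\le\kappa^2(\varphi+1)^2\le2\kappa^2(\varphi^2+1)$, we get
\[
2\kappa^2\int_Dh^2\varphi^2\,dm\le\tfrac12\int_Dh^2\Gamma(\varphi)\,dm\le\kappa^2\int_Dh^2\varphi^2\,dm+\kappa^2V(b).
\]
Thus $\int_Dh^2\varphi^2\,dm\le V(b)$. As $\kappa a\ge1$, we have $\varphi\ge\frac12e^{\kappa a}$ on $\{r\le b-a\}$. The lemma follows because $P_x(\tau_b\le\delta)\le e^{2\kappa^2\delta}h(x)$ and $2\kappa^2\delta-\kappa a=-a^2/(8\delta)$.
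\end{proof}

We measure the size of $Z$ and the volume of balls on a common scale. For integers $n\ge0$, let
\[
\lambda_n=\exp(4^n),\qquad R_n=\sup\{R\in[0,2^n]:V(R)\le\lambda_n\}.
\]
The sequence $R_n$ is non-decreasing and unbounded, and $V(R_n)\le\lambda_n$ because $V$ is left-continuous. Put $\Psi(s)=\Phi(s)/s$, which is non-decreasing by convexity.

\begin{lemma}\label{l.series}
Under \eqref{V} and \eqref{O},
\[
\sum_n\frac{R_n^2}{4^n}=\infty\qquad\text{and}\qquad\sum_{n\ge2}\frac{4^n}{\Psi(\lambda_{n-1})}<\infty.
\]
\end{lemma}

\begin{proof}
The first claim is clear if $R_n=2^n$ infinitely often. Otherwise, for large $n$ we have $V(R)>\lambda_n$ whenever $R>R_n$. The part of the integral \eqref{V} over $[R_n,R_{n+1}]$ is then at most $R_{n+1}^2/4^n$, and the claim follows by summing. For the second claim, sum the inequalities
\[
\int_{\lambda_{n-2}}^{\lambda_{n-1}}\frac{ds}{s\Psi(s)}\ge\frac{3}{16}\cdot\frac{4^n}{\Psi(\lambda_{n-1})}.\qedhere
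\]
\end{proof}

\begin{lemma}\label{l.modulus}
There is a constant $C_0=C_0(g,T)$ such that for every $n$, outside an event of probability at most $C_0\lambda_n^{-2}$, we have
\begin{equation}\label{e.mod}
\rho_t\wedge R_n-\rho_s\wedge R_n\le9\big(2^n\sqrt{t-s}+2^{-n}\big)
\end{equation}
for all $0\le s\le t\le T$.
\end{lemma}

\begin{proof}
Suppose \eqref{e.mod} fails for some $s<t$. Then $\rho_s<R_n$. Round $s$ down and $t$ up to multiples $s'$ and $t'$ of $16^{-n}$, and round $\rho_t\wedge R_n$ down to a multiple $b$ of $2^{-n}$. Put $\delta=t'-s'$ and $a=5\cdot2^n\sqrt\delta$. Then $a\le5\cdot2^n\sqrt{t-s}+8\cdot2^{-n}$, so $b-a>\rho_s$. Since $\rho_s<b\le\rho_t$, the event
\begin{equation}\label{e.cross}
\Big\{r(X_{s'})\le b-a,\ \max_{s'\le u\le t'}r(X_u)\ge b\Big\}
\end{equation}
occurs.

Now fix a triple $(s',t',b)$ with $0<a<b\le R_n$. The law of $X_{s'}$ has density $e^{s'L}g$, whose norm in $L^2(M,m)$ is at most $\|g\|_2$. By the Markov property, the Cauchy--Schwarz inequality and Lemma \ref{l.takeda}, the probability of \eqref{e.cross} is at most
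\[
2\|g\|_2\,\lambda_n^{1/2}\lambda_n^{-25/8}=2\|g\|_2\,\lambda_n^{-21/8}.
\]
There are at most $4^n(16^nT+2)^2$ triples, and this number is $O(\lambda_n^{5/8})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.mart}]
Since $Z$ is a supermartingale, it is enough to show that $\gamma:=1-\E[Z_T]$ vanishes. Suppose that $\gamma>0$.

\textit{Step 1: a change of measure.} Let $\sigma_n=\inf\{t\in[0,T]:Z_t\ge\lambda_n\}$, with $\inf\emptyset=\infty$. Define a finite measure by
\[
Q_N(A)=\lambda_N\,P(A\cap\{\sigma_N\le T\}).
\]
(These are finite-level substitutes for F\"ollmer's measure \cite{F}. For the relation between $\gamma$ and the tail of $\sup Z$, see \cite{ELY}.) The process $Z_{t\wedge\sigma_N}$ is a bounded martingale, so the total mass of $Q_N$ is
\begin{equation}\label{e.mass}
\lambda_NP(\sigma_N\le T)=1-\E[Z_T;\,\sigma_N>T]\in[\gamma,1].
\end{equation}
Moreover $\lambda_N1_{\{\sigma_N\le T\}}\le Z_{T\wedge\sigma_N}$. Optional stopping therefore gives
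\begin{equation}\label{e.transfer}
\int_{\{S\le\sigma_N\}}H\,dQ_N\le\E[Z_SH;\,S\le T]
\end{equation}
for every stopping time $S$ and every $\mathcal F_S$-measurable $H\ge0$.

We apply \eqref{e.transfer} three times, with $1\le n\le N$. First, let $A_n\in\mathcal F_{\sigma_n}$ be the event that $\sigma_n\le T$ and \eqref{e.mod} fails for some $s\le t\le\sigma_n$. Taking $S=\sigma_n$ and using Lemma \ref{l.modulus},
\begin{equation}\label{e.bad1}
Q_N(A_n)\le\lambda_nP(A_n)\le C_0/\lambda_n.
\end{equation}
Second, let $S_n=\inf\{t\in[\sigma_n,T]:Z_t\le\lambda_{n-1}\}$. Taking $S=S_n$ and $H=1$, and using \eqref{e.mass},
\begin{equation}\label{e.bad2}
Q_N(S_n\le\sigma_N)\le\lambda_{n-1}P(\sigma_n\le T)\le\lambda_{n-1}/\lambda_n.
\end{equation}
Third, take $S=t$ and $H=\Psi(Z_t)$, and integrate over $t\in[0,T]$. This shows that $\int_0^{\sigma_N}\Psi(Z_t)\,dt$ has $Q_N$-integral at most $I$. Hence
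\begin{equation}\label{e.bad3}
Q_N\Big(\int_0^{\sigma_N}\Psi(Z_t)\,dt>2I/\gamma\Big)\le\gamma/2.
\end{equation}

\textit{Step 2: selection of a path.} By Lemma \ref{l.series}, we can fix $n_0\ge2$ so large that $r\le R_{n_0}-1$ on the support of $\nu$, that
\[
\sum_{n\ge n_0}\frac{C_0+\lambda_{n-1}}{\lambda_n}<\frac\gamma2,
\]
and that
\begin{equation}\label{e.n0}
18\Big(\frac{2I}\gamma\sum_{n\ge n_0}\frac{4^n}{\Psi(\lambda_{n-1})}\Big)^{1/2}+9\cdot2^{-n_0}<1.
\end{equation}
Let $\ell>n_0$ be arbitrary, and then choose $N>\ell$ with $\lambda_N>G(R_\ell)$. By \eqref{e.mass} and \eqref{e.bad1}--\eqref{e.bad3}, there is a sample path that satisfies the bound in (A), has $\sigma_N\le T$, and has the following properties:
\begin{enumerate}[(i)]
\item for $n_0\le n\le N$, inequality \eqref{e.mod} holds whenever $s\le t\le\sigma_n$;
\item for $n_0\le n\le N$, we have $Z_t>\lambda_{n-1}$ on $[\sigma_n,\sigma_N]$;
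\item $\int_0^{\sigma_N}\Psi(Z_t)\,dt\le2I/\gamma$.
\end{enumerate}
The rest of the argument concerns this one path.

\textit{Step 3: the path is far from $o$ at time $\sigma_j$.} We claim that
\begin{equation}\label{e.far}
\rho_{\sigma_j}>R_j-1\qquad\text{for }n_0\le j\le\ell.
\end{equation}
For $n_0\le n<N$, put
\[
t_n=\sigma_{n+1}-\sigma_n,\qquad\epsilon_n=9\big(2^{n+1}\sqrt{t_n}+2^{-n-1}\big).
\]
By (ii) and (iii), $\sum_n\Psi(\lambda_{n-1})t_n\le2I/\gamma$. The Cauchy--Schwarz inequality and \eqref{e.n0} then give $\sum_n\epsilon_n<1$.

Suppose that $\rho_{\sigma_j}\le R_j-1$ for some $j$ in the stated range. We show by induction that
\begin{equation}\label{e.ind}
\rho_{\sigma_n}\le R_j-1+\sum_{i=j}^{n-1}\epsilon_i\qquad\text{for }j\le n\le N.
\end{equation}
If this holds for some $n<N$, then (i) at level $n+1$ gives
\[
\rho_{\sigma_{n+1}}\wedge R_{n+1}\le\rho_{\sigma_n}+\epsilon_n<R_j\le R_{n+1}.
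\]
The minimum on the left must then equal $\rho_{\sigma_{n+1}}$, which proves \eqref{e.ind} for $n+1$. In particular $\rho_{\sigma_N}<R_j\le R_\ell$. By (A), $\lambda_N=Z_{\sigma_N}\le G(R_\ell)$, contrary to the choice of $N$. This proves \eqref{e.far}.

\textit{Step 4: contradiction with the volume condition.} For $n_0\le j\le\ell$, let $\theta_j$ be the first time at which $\rho_t=R_j-1$. Since $\rho_0\le R_{n_0}-1$, \eqref{e.far} shows that $\theta_j\le\sigma_j\le T$. The $\theta_j$ are non-decreasing in $j$. Apply (i) at level $j$ to the times $\theta_{j-1}\le\theta_j$ and divide by $2^j$. With $y_j=R_j/2^j\le1$, the result is
\[
y_j\le\tfrac12y_{j-1}+9\sqrt{\theta_j-\theta_{j-1}}+9\cdot4^{-j}\qquad(n_0<j\le\ell).
\]
Let $Y=\big(\sum_{j=n_0+1}^\ell y_j^2\big)^{1/2}$. Minkowski's inequality gives $Y\le\frac12(Y+1)+9\sqrt T+9$, so $Y\le18\sqrt T+19$. Since $n_0$ does not depend on $\ell$, and $\ell$ is arbitrary, $\sum_jR_j^2/4^j$ converges. This contradicts Lemma \ref{l.series}.
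\end{proof}

\section{Harmonic and Subharmonic Functions}\label{s.harm}

\subsection{Symmetric Diffusions}

Theorem \ref{t.main} is a consequence of the next two statements. In both, the heat operator applied to a positive function is allowed to take the value $+\infty$.

\begin{proposition}\label{p.F}
Assume \eqref{V} and \eqref{O}. Let $f$ be subharmonic, with $\Phi(f^+)\in L^1(M,\mu_T^o)$. Then for every $c\in\R$, the function $F=1+(f-c)^+$ satisfies
\begin{equation}\label{e.F}
(e^{tL}F)(x)\ge F(x)\qquad\text{for all }t\ge0,\ x\in M.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=g\,m$ be as in Section \ref{s.mart}. By the formulas of It\^o and Tanaka, $F(X_t)=F(X_0)+N_t+A_t$ under $P_\nu$, where $N$ is a continuous local martingale and $A$ is continuous and non-decreasing, both starting at $0$. Set
\[
Z_t=\frac{F(X_t)}{F(X_0)}\exp\Big(-\int_0^t\frac{dA_s}{F(X_s)}\Big).
\]
Then $dZ_t=Z_t\,dN_t/F(X_t)$, so $Z$ is a positive continuous local martingale with $Z_0=1$. Since $Z_t\le F(X_t)$ and closed balls are compact, condition (A) of Theorem \ref{t.mart} holds with $G(R)=\max_{\{r\le R\}}F$.

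The heat kernel is continuous and positive, so there is a constant $C$ such that $g\le C\mu_s(o,\cdot)$ for all $s\in[T/2,T]$. Taking $s=T-t$ and using the semigroup property, we see that for $t\le T/2$ the law of $X_t$ under $P_\nu$ is at most $C\mu_T^o$. Also,
\[
\Phi(F/2)\le\Phi(f^+)+\Phi(1+|c|).
\]
Hence condition (B) holds on $[0,T/2]$ for the Young function $s\mapsto\Phi(s/2)$. Theorem \ref{t.mart} now gives
\[
1=\E_\nu[Z_t]\le\int_M\frac{e^{tL}F}{F}\,d\nu\qquad(t\le T/2).
\]
As $\nu$ is arbitrary, $e^{tL}F\ge F$ holds $m$-a.e. for each $t\le T/2$. Integrating against $\mu_s^x$ yields $(e^{(s+t)L}F)(x)\ge(e^{sL}F)(x)$ for all $s>0$ and all $x$. Thus $s\mapsto(e^{sL}F)(x)$ is non-decreasing on $(0,\infty)$. By Fatou's lemma and path continuity, its limit as $s\to0$ is at least $F(x)$.
\end{proof}

\begin{lemma}\label{l.finish}
Assume \eqref{V}. Let $f$ be continuous with $f^+\in L^1(M,\mu_T^o)$, and suppose that \eqref{e.F} holds for every $c\in\R$. If $(t,x)\in[0,T)\times M$ or $(t,x)=(T,o)$, then $f\in L^1(M,\mu_t^x)$ and $(e^{tL}f)(x)\ge f(x)$. The same is true for any other pair $(t,x)$ with $f^+\in L^1(M,\mu_t^x)$.
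\end{lemma}

\begin{proof}
By \eqref{e.harnack}, $f^+\in L^1(M,\mu_t^x)$ in all the cases listed. Since $\mu_t^x$ has mass one, \eqref{e.F} implies $\int(f\vee c)\,d\mu_t^x\ge f(x)$. Let $c\to-\infty$ and use monotone convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Convexity gives $s\le1+\Phi(s)/\Phi(1)$, so in part (2) we have $f^+\in L^1(M,\mu_T^o)$. Part (2) then follows from Proposition \ref{p.F} and Lemma \ref{l.finish}. For part (1), apply part (2) to $f$ and to $-f$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.Lp}(2)]
By Theorem \ref{t.main} with $\Phi(s)=s^p$ and the Markov property, $\{|f(X_t)|\}_{0\le t\le T}$ is a submartingale under $P_o$. The two assertions follow from the inequalities of Jensen and Doob.
\end{proof}

\subsection{Riemannian Manifolds}

To reach the time $t=T$ at every point, we use the Harnack inequality of Arnaudon, Thalmaier, \& Wang \cite[Theorem 1.2]{ATW}. It states that in the Riemannian case, with no curvature assumption, for each $p>1$ there is a finite $C=C(p,T,x,o)$ such that
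\begin{equation}\label{e.ATW}
(e^{TL}u)(x)^p\le C\,(e^{TL}u^p)(o)
\end{equation}
for all bounded measurable $u\ge0$. By monotone convergence, \eqref{e.ATW} holds for all measurable $u\ge0$.

\begin{proof}[Proof of Corollary \ref{c.Lp}(1)]
By \eqref{e.ATW}, $f\in L^1(M,\mu_T^x)$ for every $x$. Apply Proposition \ref{p.F} and the last sentence of Lemma \ref{l.finish} to $f$, and also to $-f$ in the harmonic case.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.point}]
The curvature bound implies $V(r)\le Ce^{Cr^2}$ \cite[Theorem 4.1]{WW}, so \eqref{V} holds. Corollary \ref{c.Lp}(1) gives $|f(x)|\le(e^{TL}|f|)(x)$. We conclude as in \cite{DG}. Wang's Harnack inequality \cite{W} says that, under the same curvature bound, \eqref{e.ATW} holds with
\[
C=\exp\left(\frac{pK\,d(o,x)^2}{2(p-1)(1-e^{-KT})}\right).
\]
Apply this to $u=|f|$ and take $p$-th roots.
\end{proof}

\begin{remark}
Corollary 1.5 of \cite{CH} is printed with the factor $p-1$ in the exponent, where we have $1/(p-1)$. The subharmonic functions $e^{a\cdot x}$ on $\R^n$ show that for $K=0$ the factor must be at least $1/p$, so the printed form cannot hold for $p$ near $1$.
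\end{remark}

For $p=1$ we use the following theorem of He \& Lee \cite[Theorem 1.2]{HL}, rescaled to an arbitrary time interval. Suppose $M$ is complete and $\Ric\ge-k_1(r)^2$, where $k_1$ is positive and non-decreasing and $\int_1^\infty dR/k_1(R)=\infty$. Let $w\ge0$ be a subsolution of the heat equation on $(0,t_0]\times M$ that tends to $0$ in $L^2_{\mathrm{loc}}$ as $t\to0$. If $\int_0^{t_0}\int_{B(o,R)}w\le e^{CRk_1(R)}$ for all $R>0$, then $w=0$.

\begin{proof}[Proof of Theorem \ref{t.L1}(1)]
Put $k_1(R)=k(2R)+R+1$. Since $\sum_j2^j/k(2^{j+1})$ diverges, so does $\sum_j\min\{1,2^j/k(2^{j+1})\}$, and hence $\int_1^\infty dR/k_1(R)=\infty$. Bishop's comparison theorem gives $V(R)\le e^{CRk_1(R)}$ for $R\ge1$, so \eqref{V} holds.

Let $R\ge1$. On $B(o,2R)$ we have $\Ric\ge-k_1(R)^2$. The local Harnack inequality of Li \& Yau \cite[Theorem 2.1]{LY} therefore gives, for $y\in B(o,R)$ and $0<\delta\le T/2$,
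\[
\mu_{T-\delta}(o,o)\le C\mu_T(o,y)\exp\Big(\frac{CR^2}{\delta}+Ck_1(R)^2\delta\Big),
\]
with $C$ independent of $R$, $y$ and $\delta$. The choice $\delta=TR/(2k_1(R))$ shows, after enlarging $C$, that $\mu_T(o,\cdot)\ge e^{-CRk_1(R)}$ on $B(o,R)$.

Now let $f$ be subharmonic with $f^+\in L^1(M,\mu_T^o)$, and let $F=1+(f-c)^+$. The lower bound on the kernel gives $\int_{B(o,R)}F\,dm\le e^{CRk_1(R)}$ for $R\ge1$, and hence for all $R>0$ with a larger $C$. By the local Harnack inequality, $e^{tL}F$ is a locally bounded increasing limit of solutions of the heat equation on $(0,T)\times M$, so it is itself a smooth solution. Consequently
\[
w=(F-e^{tL}F)^+
\]
is a locally Lipschitz weak subsolution with $0\le w\le F$. As $t\to0$, it tends to $0$ pointwise by Fatou's lemma, and so in $L^2_{\mathrm{loc}}$. The theorem of He \& Lee gives $w=0$ for $t\le T/2$. The semigroup property then gives \eqref{e.F}, and Lemma \ref{l.finish} completes the subharmonic case. For harmonic $f$, consider $\pm f$.
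\end{proof}

\subsection{Lie Groups}

In the group case, closed balls are compact and $V(r)\le Ce^{Cr}$. Theorem \ref{t.main} thus applies, to subharmonic as well as harmonic functions.

\begin{proof}[Proof of Theorem \ref{t.L1}(2)]
We use two estimates from \cite[Section 3.3]{CH}. First, a harmonic function $f\in L^1(M,\mu_T^o)$ satisfies $|f|\le Ce^{Cr^2}$ for some $C$. Second, $\mu_t(o,\cdot)\le C_te^{-r^2/(4t)}$ for every $t>0$. Together with the volume bound, these show that $f\in L^2(M,\mu_{T'}^o)$ for small $T'>0$. Proposition \ref{p.F}, with $T'$ in place of $T$ and $\Phi(s)=s^2$, gives \eqref{e.F} for $f$ and $-f$ at all times. Now apply Lemma \ref{l.finish} with the original $T$.
\end{proof}

\section{Sharpness of the Hypotheses}\label{s.sharp}

This section proves Theorem \ref{t.sharp}. In each example, the harmonic function is large only on a set where Brownian motion spends very little time.

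\begin{lemma}\label{l.counter}
Let $f$ be a positive unbounded harmonic function on a complete, stochastically complete surface $M$, and let $\Phi$ be a Young function. Put $q=\Phi(f)1_{\{f>2\}}$. If
\begin{equation}\label{e.occ}
\E_o\int_0^\infty q(X_t)\,dt<\infty,
\end{equation}
then $(M,f)$ is a counterexample for $\Phi$.
\end{lemma}

\begin{proof}
By \eqref{e.occ}, $\Phi(f)\in L^1(M,\mu_t^o)$ for arbitrarily large $t$. By \eqref{e.harnack}, $\Phi(f)\in L^1(M,\mu_t^x)$ for all $t$ and $x$.

Since $f(X_t)$ is a supermartingale, $w_t=f-e^{tL}f$ is non-negative and non-decreasing in $t$. Suppose that $w_{2s}(x)=0$ for some $s>0$ and some $x$. The identity $w_{2s}=w_s+e^{sL}w_s$ and positivity of the kernel give $w_s=0$ a.e. By iteration and monotonicity, $w_t=0$ a.e. for every $t$. Jensen's inequality then shows that $h=(f-2)^+$ satisfies $e^{tL}h\ge h$ a.e. Hence
\[
(e^{(1+t)L}h)(o)\ge(e^Lh)(o)>0\qquad\text{for all }t\ge0.
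\]
This contradicts \eqref{e.occ}, because $h\le2q/\Phi(2)$.
\end{proof}

\subsection{Volume Growth}

Rotationally symmetric surfaces show that \eqref{V} is sharp as a test for stochastic completeness; see \cite{G99}. We begin with such a stochastically incomplete metric on the unit disk $\mathbb D$. We then slow the process down wherever a suitable harmonic function is small.

\begin{proof}[Proof of Theorem \ref{t.sharp}(1)]
\textit{A radial coordinate.} Define
\[
b_0(s)=\Big(\int_s^\infty\frac{4\,dy}{v(y/4)}\Big)^{-1}\qquad(s\ge0).
\]
This function is positive, continuous and increasing, and $\int_0^\infty ds/b_0(s)<\infty$ by Tonelli's theorem. Restricting the integral to $[2s,4s]$ shows that $2s\,b_0(2s)\le v(s)/4$. Choose a smooth $b$ with $b_0/2\le b\le b_0$, and let $\beta(s)=\int_0^sb$. Then
\begin{equation}\label{e.beta}
\int_0^\infty\frac{ds}{b(s)}<\infty,\qquad\beta(2s)\le v(s)/4.
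\end{equation}
On $\mathbb D$, put $\delta=1-|z|^2$ and $u=\beta^{-1}(\log(1/\delta))$. The function $u:\mathbb D\to[0,\infty)$ is smooth and proper, and $u(0)=0$. By \eqref{e.beta}, there is an unbounded non-decreasing $H:[0,\infty)\to[1,\infty)$ that grows so slowly that
\begin{equation}\label{e.H}
\int_0^\infty\frac{\Phi(H(s))}{b(s)}\,ds<\infty.
\end{equation}

\textit{The harmonic function.} We use a classical Cantor-type construction of a singular measure with slowly growing Poisson integral. For $n\ge1$, let $H_n$ be the value of $H(u)$ on $|z|=1-2^{1-n}$. Choose positive integers $n_1,n_2,\dots$ with $n_{j+1}\ge n_j+2$ and $H_{n_j}\ge2^j$. Then $J(n)=\#\{j:n_j\le n\}$ tends to infinity and satisfies $2^{J(n)}\le H_n$.

Let $\alpha$ be the law of $\exp(2\pi i\sum_{n\ge1}\xi_n2^{-n})$, where $\xi_{n_j}=0$ for all $j$ and the other $\xi_n$ are independent and uniform on $\{0,1\}$. The support $E$ of $\alpha$ is covered by $2^{n-J(n)}$ dyadic arcs of generation $n$, so it has length zero. Each dyadic arc of generation $n$ has $\alpha$-measure at most $2^{J(n)-n}$. Set
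\[
f(z)=e^{-4\pi}\int\frac{1-|z|^2}{|\zeta-z|^2}\,\alpha(d\zeta).
\]
If $|z|\le1-2^{-n}$, the logarithm of the Poisson kernel has angular derivative at most $2^{n+1}$ in absolute value. It therefore varies by at most $4\pi$ on an arc of generation $n$. Comparison with normalized arc length gives $f(z)\le2^{J(n)}\le H_n$. Using this on each annulus $1-2^{1-n}\le|z|\le1-2^{-n}$, we obtain
\begin{equation}\label{e.fH}
f\le H(u)\quad\text{on }\mathbb D.
\end{equation}
The function $f$ is positive and harmonic, and it tends to $0$ at each point of $\partial\mathbb D\setminus E$. It is unbounded, since a bounded harmonic function with boundary values $0$ a.e. vanishes.

\textit{The metric.} Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. Let $M$ be $\mathbb D$ with base point $o=0$ and metric
\[
\omega\,|dz|^2,\qquad\omega=\delta^{-2}\big(b(u)^{-2}+\chi(f)\big).
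\]
By conformal invariance, $f$ is harmonic on $M$. The Euclidean gradient of $u$ has length $2|z|/(\delta\,b(u))$, so $|\nabla u|\le2$ on $M$. Thus $M$ is complete, and $B(o,s)\subset\{\delta>e^{-\beta(2s)}\}$. Since $\omega\le C\delta^{-2}$, we get $V(s)\le C\pi e^{\beta(2s)}$. By \eqref{e.beta}, this is at most $e^{v(s)}$ for large $s$.

Brownian motion on $M$ is a time change of planar Brownian motion $B_t$, run until its exit time $\tau$ from $\mathbb D$. Its lifetime is $\int_0^\tau\omega(B_t)\,dt$. Almost surely $B_\tau\notin E$, so for $t$ near $\tau$ we have $f(B_t)\le1$ and hence $\omega(B_t)\ge\delta(B_t)^{-2}$. The hyperbolic metric $\delta^{-2}|dz|^2$ is stochastically complete, which means that $\int_0^\tau\delta(B_t)^{-2}dt=\infty$ a.s. Therefore $M$ is stochastically complete.

It remains to check \eqref{e.occ}. Its left-hand side equals
\[
\frac1\pi\int_{\mathbb D}\log\frac1{|z|}\;q\,\omega\,dA,
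\]
where $dA$ is Euclidean area. The part over $|z|\le\frac12$ is finite. On $\{f>2\}$ we have $\omega=\delta^{-2}b(u)^{-2}$, and for $|z|\ge\frac12$ we have $\log(1/|z|)\le2\delta$. For radial integrands, $dA$ becomes $\pi\,\delta\,b(u)\,du$. By \eqref{e.fH}, the part over $|z|\ge\frac12$ is thus at most twice the integral \eqref{e.H}. Lemma \ref{l.counter} applies.
\end{proof}

\subsection{Integrability}

The remaining examples are surfaces with a thin cusp, of the kind used against the $L^1$ Liouville property in \cite{LS}. Given an increasing diffeomorphism $f:\R\to(0,\infty)$, let $M=\R\times S^1$ carry the complete metric
\[
du^2+w(u)^2d\theta^2,\qquad w=1/f',
\]
and take $o$ on the circle $u=0$. Then $d(o,\cdot)\ge|u|$, and $f(u)$ is harmonic because $wf'$ is constant.

Suppose $M$ is stochastically complete, and write $u_t=u(X_t)$. Then $f(u_t)$ is a positive local martingale with quadratic variation $\int_0^tf'(u_s)^2ds$. Tanaka's formula for $(a-f(u_t))^+$ shows that its expected total local time at any level $a>0$ is at most $2\min\{a,f(0)\}$. By the occupation times formula, the left-hand side of \eqref{e.occ} is at most $2f(0)\int_\R q\,w\,du$. The set $\{f>2\}\subset\R$ is bounded below, so Lemma \ref{l.counter} applies as soon as
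\begin{equation}\label{e.cusp}
\int_1^\infty\Phi(f(u))\,w(u)\,du<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.sharp}(2)]
Choose a smooth $\Phi_1$ on $(0,\infty)$ with $\Phi\le\Phi_1\le2\Phi$. For $u\ge1$, let $f$ solve
\[
f'=(1+u^2)\Phi_1(f),\qquad f(1)=2.
\]
Because \eqref{O} fails, the solution exists for all $u\ge1$, and it tends to infinity. Put $f(u)=1/|u|$ for $u\le-1$, and join the two pieces smoothly with $f'>0$. Then $w=u^2$ for $u\le-1$ and $w$ is bounded for $u\ge-1$. Hence $V(r)=O(r^3)$, and $M$ is stochastically complete. Finally, $\Phi(f)w\le(1+u^2)^{-1}$ for $u\ge1$, which gives \eqref{e.cusp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}(3)]
Mollifying $u\mapsto k((u-1)^+)$ gives a smooth non-decreasing function $b$ on $\R$ with $k((u-2)^+)\le b(u)\le k(u^+)$. Put
\[
\beta(u)=\int_0^ub(s)\,ds,\qquad f(u)=\int_{-\infty}^ue^{\beta(s)}ds,
\]
so that $w=e^{-\beta}$. The Gauss curvature is
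\[
-w''/w=b'-b^2\ge-k(|u|)^2\ge-k(d(o,\cdot))^2.
\]
Since $b$ is constant on $(-\infty,0]$, volume grows at most exponentially, and $M$ is stochastically complete. Monotonicity of $b$ gives $\int_s^\infty e^{-\beta(u)}du\le e^{-\beta(s)}/b(s)$. By Tonelli's theorem,
\[
\int_0^\infty f\,w\,du\le\frac{f(0)}{b(0)}+\int_0^\infty\frac{ds}{b(s)}<\infty,
\]
which gives \eqref{e.cusp} for $\Phi(s)=s$.
\end{proof}

\end{document}
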